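\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\LX}{\mathcal{L}(X)}
\newcommand{\Lwo}{L_{0}^{wo}(\nu;\mathcal{L}(X))}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{A short proof that derivations in algebras of operator-valued functions are spatial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a separable Banach space. Ber, de Pagter and Sukochev proved that a derivation $\delta$ in an admissible algebra of weak operator measurable functions $S\rightarrow\LX$ is implemented by such a function, provided that $X$ is infinite dimensional or $\delta$ is $L_{\infty}(\nu)$-linear. We give a short, elementary proof. Its only estimate comes from applying the Leibniz rule to a single series of rank one functions. The closed graph theorem is not used, $\delta$ is not extended to a larger algebra, and no separate argument for $L_{\infty}(\nu)$-linearity is needed. Two of the three admissibility conditions turn out to be superfluous.
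\end{abstract}

\section{Introduction}

For an atomless measure $\nu$, the algebra $L_{0}(\nu)$ of measurable functions carries non-zero derivations (\cite{BCS1}, \cite{Ku}), and these produce outer derivations in the matrix algebras over $L_{0}(\nu)$. A.F. Ber, B. de Pagter and F.A. Sukochev showed in \cite{BdPS} that this is a finite dimensional phenomenon. Let $X$ be a separable Banach space and let $\Lwo$ be the algebra of weak operator measurable $\LX$-valued functions on a $\sigma$-finite measure space. Their main result (\cite{BdPS}, Theorem 5.17 and Corollary 5.18) states that a derivation $\delta$ in an admissible subalgebra of $\Lwo$ is given by $\delta(f)=wf-fw$, for some $w\in\Lwo$, whenever $\delta$ is $L_{\infty}(\nu)$-linear or $X$ is infinite dimensional. When the measure space is a single point, this goes back to P.R. Chernoff (\cite{Ch}).

The proof in \cite{BdPS} has several stages. First, $L_{\infty}(\nu)$-linearity is derived from a study of the centres of finite dimensional corners, with the help of a Markushevich basis. Next, $\delta$ is extended to an $L_{0}(\nu)$-module, and the extension is shown to be continuous in measure by the closed graph theorem. An order boundedness argument turns continuity into a pointwise estimate. Finally, $w$ is obtained from Chernoff's formula and a representation theorem for continuous module maps.

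We know of no other proof for general $X$. The $L_{0}(\nu)$-linear case has a counterpart for Banach--Kantorovich spaces, due to Sh.A. Ayupov and K.K. Kudaybergenov (see \cite{AAK1}, Theorem 2.1). For algebras of operators affiliated with a von Neumann algebra, which in the present setting correspond to a Hilbert space $X$, much more is known; see \cite{AAK2}, \cite{AK}, \cite{BdPS2} and \cite{BCS2}.

In the present paper these stages are replaced by one estimate. We start from Chernoff's map $TF=\delta(F\otimes x_{0}^{\ast})x_{0}$, which acts on $X$-valued functions and satisfies $T(fF)=\delta(f)F+fTF$. Given a biorthogonal sequence $(x_{n},x_{n}^{\ast})$ with $\Vert x_{n}^{\ast}\Vert=2^{-n}$, any uniformly bounded sequence of functions $G_{n}$ can be stored in the single element $g=\sum_{n}G_{n}\otimes x_{n}^{\ast}$ of the algebra, and then
\[
TG_{n}=\delta(g)x_{n}+gTx_{n}.
\]
Since $\delta(g)(s)$ is a bounded operator, it follows that $T$ maps uniformly bounded sequences to sequences that are bounded at almost every point (Lemma \ref{key}). Applied to constant functions, this fact produces $w$. Applied to the errors in a uniform approximation by countably valued functions, it shows that $T$ is multiplication by $w$. The $L_{\infty}(\nu)$-linearity and the continuity of $\delta$ are then consequences of the theorem, rather than steps in its proof.

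Several of the ingredients are borrowed. The map $T$ comes from \cite{Ch}; the form used here appears in \cite{BdPS}, Proposition 5.13. Testing a derivation on one infinite sum is a classical device of automatic continuity (see \cite{JS}, and \cite{Se} for a related use of infinite dimensionality). The arguments closest to ours are \cite{BdPS}, Lemma 5.7, and \cite{AAK2}, Theorem 2.6, where a diagonal sum with scalar coefficients shows that $\delta$ vanishes on the centre. Gluing functions along a measurable partition is used in \cite{AAK2}, Lemma 2.5, and the passage from a countable dense subspace to an operator-valued function is the standard one, as in \cite{BdPS}, Proposition 3.13. Our contribution is to apply the test to $T$ itself, with vector-valued coefficients, and to observe that this alone proves the theorem.

Section \ref{SectNot} fixes the notation. Section \ref{SectAdm} contains the complete proof of the main result (Theorem \ref{main}); it uses nothing beyond the Hahn--Banach theorem and basic facts about measurable functions. Section \ref{SectApp}, on which the main result does not depend, gives a short route to the application to measurable operators. Results in \cite{BdPS} are numbered as in the arXiv version.

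\section{Notation and terminology\label{SectNot}}

Throughout, $X\neq\{0\}$ is a separable complex Banach space, $\LX$ is the algebra of bounded operators on $X$, and $(S,\Sigma,\nu)$ is a complete $\sigma$-finite measure space. Functions that agree almost everywhere are identified.

By Pettis' theorem (\cite{DU}, Theorem II.1.2), a function $F:S\rightarrow X$ is Bochner measurable if and only if $\langle F(\cdot),x^{\ast}\rangle$ is measurable for all $x^{\ast}\in X^{\ast}$. We then simply call $F$ measurable. For $A\in\Sigma$, we write $L_{0}(A;X)$ for the space of measurable functions $S\rightarrow X$ that vanish off $A$, and $L_{\infty}(A;X)$ for its essentially bounded members, with the norm $\Vert\cdot\Vert_{\infty}$.

A function $f:S\rightarrow\LX$ is \textit{weak operator measurable} if all functions $\langle f(\cdot)x,x^{\ast}\rangle$ are measurable, that is, if $f(\cdot)x$ is measurable for every $x\in X$. It suffices to check this for $x$ in a dense set. For such $f$, the function $\Vert f(\cdot)\Vert$ is measurable because $X$ is separable, and $fF:s\mapsto f(s)F(s)$ is measurable for every measurable $F$, as one sees by approximating $F$ with simple functions. Hence the weak operator measurable functions form an algebra $\Lwo$ under pointwise operations. Its essentially bounded members form the subalgebra $L_{\infty}^{wo}(\nu;\LX)$.

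For $y\in X$ and $x^{\ast}\in X^{\ast}$, the operator $x\mapsto\langle x,x^{\ast}\rangle y$ is denoted by $y\otimes x^{\ast}$. If $F:S\rightarrow X$ is measurable, then $F\otimes x^{\ast}\in\Lwo$ is the function $s\mapsto F(s)\otimes x^{\ast}$. Note that $f(F\otimes x^{\ast})=(fF)\otimes x^{\ast}$.

Let $\fA$ be a subalgebra of $\Lwo$. A \textit{derivation} $\delta:\fA\rightarrow\Lwo$ is a linear map with $\delta(fg)=\delta(f)g+f\delta(g)$ for all $f,g\in\fA$. It is \textit{$L_{\infty}(\nu)$-linear} if $\delta(af)=a\delta(f)$ whenever $a\in L_{\infty}(\nu)$ and $f,af\in\fA$.

\section{Admissible subalgebras of $\Lwo$\label{SectAdm}}

We recall Definition 5.1 of \cite{BdPS}.

\begin{definition}
\label{adm}Let $\fU$ be a closed subalgebra of $\LX$ containing the finite rank operators. A subalgebra $\fA$ of $\Lwo$ is $\fU$-\emph{admissible} if:

\begin{enumerate}
\item[(i).] $\fA$ is an $L_{\infty}(\nu)$-module consisting of $\fU$-valued functions;

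\item[(ii).] $\chi_{A}f\in\fA$ whenever $\nu(A)<\infty$ and $f\in L_{\infty}^{wo}(\nu;\LX)$ satisfies $\inf_{p}\Vert f(\mathbf{1}-p)\Vert_{\infty}=0$, where $p$ runs over the finite rank projections in $\LX$;

\item[(iii).] each $\fU$-valued $f\in\Lwo$ satisfies $\chi_{A_{n}}f\in\fA$ for all members $A_{n}$ of some countable measurable partition of $S$.
\end{enumerate}
\end{definition}

Only condition (ii) will be used. In the next two lemmas, $\fA$ is a subalgebra satisfying (ii) and $\delta:\fA\rightarrow\Lwo$ is a derivation.

Fix $A\in\Sigma$ with $\nu(A)<\infty$, and fix $x_{0}\in X$ and $x_{0}^{\ast}\in X^{\ast}$ with $\langle x_{0},x_{0}^{\ast}\rangle=1$. For $x\in X$, let $\bar{x}$ denote the function $\chi_{A}x$. Define the linear space $\cD$ and the linear map $T:\cD\rightarrow L_{0}(A;X)$ by
\[
\cD=\{F\in L_{0}(A;X):F\otimes x_{0}^{\ast}\in\fA\},\qquad
TF=\chi_{A}\,\delta(F\otimes x_{0}^{\ast})x_{0}.
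\]

\begin{lemma}
\label{alg}The following statements hold.

\begin{enumerate}
\item[(a).] $L_{\infty}(A;X)\subseteq\cD$.

\item[(b).] If $f\in\fA$ and $F\in\cD$, then $fF\in\cD$ and $T(fF)=\delta(f)F+fTF$.

\item[(c).] If $F_{1},F_{2}\in\cD$ agree a.e.\ on a set $B\in\Sigma$, then so do $TF_{1}$ and $TF_{2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). The projection $p=x_{0}\otimes x_{0}^{\ast}$ satisfies $(F\otimes x_{0}^{\ast})(\mathbf{1}-p)=0$, so condition (ii) applies to $F\otimes x_{0}^{\ast}$ for every $F\in L_{\infty}(A;X)$.

(b). Apply $\delta$ to $(fF)\otimes x_{0}^{\ast}=f(F\otimes x_{0}^{\ast})\in\fA$, evaluate at $x_{0}$ and multiply by $\chi_{A}$.

(c). Put $F=F_{1}-F_{2}$, $f=F\otimes x_{0}^{\ast}\in\fA$ and $G=\chi_{A\setminus B}\,x_{0}\in\cD$. Then $F=fG$, and both $f$ and $G$ vanish a.e.\ on $B$. By (b), so does $TF=\delta(f)G+fTG$.
\end{proof}

The next lemma is the only estimate that is needed.

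\begin{lemma}
\label{key}Suppose that $X$ is infinite dimensional or that $\delta$ is $L_{\infty}(\nu)$-linear. If $F_{k}\in L_{\infty}(A;X)$ and $\Vert F_{k}\Vert_{\infty}\leq1$ for all $k\in\mathbb{N}$, then
\[
\sup_{k}\Vert(TF_{k})(s)\Vert<\infty\quad\text{for almost every }s.
\]
\end{lemma}

\begin{proof}
If $X$ has a finite basis $e_{1},\ldots,e_{d}$, then $F_{k}=\sum_{j}a_{kj}\bar{e}_{j}$ with uniformly bounded $a_{kj}\in L_{\infty}(\nu)$. In this case $\delta$ is $L_{\infty}(\nu)$-linear, so $TF_{k}=\sum_{j}a_{kj}T\bar{e}_{j}$ and the assertion follows.

Let $X$ be infinite dimensional. Choose $x_{n}\in X$ and $x_{n}^{\ast}\in X^{\ast}$ ($n\geq1$) with
\[
\langle x_{n},x_{n}^{\ast}\rangle=1,\qquad\langle x_{m},x_{n}^{\ast}\rangle=0\ \ (m\neq n),\qquad\Vert x_{n}^{\ast}\Vert=2^{-n}.
\]
(Inductively, take $x_{n}\neq0$ in the common kernel of $x_{1}^{\ast},\ldots,x_{n-1}^{\ast}$. It lies outside the span of $x_{1},\ldots,x_{n-1}$, so the Hahn--Banach theorem provides $x_{n}^{\ast}$; then rescale the pair.)

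Fix representatives of the functions $F_{k}$, $TF_{k}$ and $T\bar{x}_{n}$, and let $B$ be the set of $s\in A$ at which the supremum is infinite. For $s\in B$ and $n\geq1$, let $k_{n}(s)$ be the least $k$ such that
\[
\Vert(TF_{k})(s)\Vert>n\Vert x_{n}\Vert+\Vert(T\bar{x}_{n})(s)\Vert.
\]
The function $k_{n}$ is measurable. Put $G_{n}(s)=F_{k_{n}(s)}(s)$ for $s\in B$ and $G_{n}(s)=0$ otherwise, so that $G_{n}\in L_{\infty}(A;X)$ and $\Vert G_{n}\Vert_{\infty}\leq1$. Lemma \ref{alg} (c), applied on each of the sets $\{k_{n}=k\}$, gives
\begin{equation}
\Vert(TG_{n})(s)\Vert>n\Vert x_{n}\Vert+\Vert(T\bar{x}_{n})(s)\Vert\quad\text{a.e.\ on }B.\label{low}
\end{equation}

The uniformly convergent series
\[
g=\sum_{n=1}^{\infty}G_{n}\otimes x_{n}^{\ast}
\]
defines a weak operator measurable function with $g=\chi_{A}g$ and $\Vert g\Vert_{\infty}\leq1$. For the projection $p_{N}=\sum_{n=1}^{N}x_{n}\otimes x_{n}^{\ast}$, the function $g(\mathbf{1}-p_{N})=\sum_{n>N}G_{n}\otimes x_{n}^{\ast}$ has norm at most $2^{-N}$. Hence $g\in\fA$, by condition (ii). Since $g\bar{x}_{n}=G_{n}$, Lemma \ref{alg} (b) yields $TG_{n}=\delta(g)\bar{x}_{n}+gT\bar{x}_{n}$, and therefore
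\begin{equation}
\Vert(TG_{n})(s)\Vert\leq\Vert\delta(g)(s)\Vert\,\Vert x_{n}\Vert+\Vert(T\bar{x}_{n})(s)\Vert\quad\text{a.e.}\label{up}
\end{equation}
By (\ref{low}) and (\ref{up}), almost every $s\in B$ satisfies $\Vert\delta(g)(s)\Vert>n$ for all $n$. As $\delta(g)(s)$ is a bounded operator, $\nu(B)=0$.
\end{proof}

\begin{theorem}
\label{main}Let $X$ be a separable Banach space and $(S,\Sigma,\nu)$ a $\sigma$-finite measure space. Let $\fA$ be a subalgebra of $\Lwo$ satisfying condition (ii) of Definition \ref{adm}, and let $\delta:\fA\rightarrow\Lwo$ be a derivation. If $X$ is infinite dimensional, or if $\delta$ is $L_{\infty}(\nu)$-linear, then there exists $w\in\Lwo$ such that
\[
\delta(f)=wf-fw,\qquad f\in\fA.
\]
\end{theorem}

\begin{proof}
It suffices to find, for each set $A$ of finite measure, a function $w$ for which the formula holds a.e.\ on $A$ for every $f\in\fA$; these functions can then be joined along a countable partition of $S$. So let $A$, $\cD$ and $T$ be as above, and let $W$ be a countable dense $(\mathbb{Q}+i\mathbb{Q})$-linear subspace of $X$.

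Fix representatives of the functions $T\bar{y}$, $y\in W$. Since $W$ is countable, for all $s$ outside one null set the map $y\mapsto(T\bar{y})(s)$ is $(\mathbb{Q}+i\mathbb{Q})$-linear on $W$ and, by Lemma \ref{key}, bounded on the unit ball of $W$. It therefore extends by continuity to an operator $w(s)\in\LX$. Put $w(s)=0$ on the null set. Then $w(\cdot)y$ is measurable for $y\in W$, so $w\in\Lwo$, and
\begin{equation}
T\bar{y}=w\bar{y},\qquad y\in W.\label{const}
\end{equation}

We claim that $TF=wF$ for all $F\in\cD$. Enumerate $W$. For $s\in A$, let $G_{k}(s)$ be the first element of $W$ within distance $1/k$ of $F(s)$, and put $G_{k}=0$ off $A$. Then $G_{k}$ is measurable and $\Vert F-G_{k}\Vert_{\infty}\leq1/k$, so $G_{k}\in\cD$ by Lemma \ref{alg} (a). On each set $\{s\in A:G_{k}(s)=y\}$ the functions $G_{k}$ and $\bar{y}$ agree. Hence $TG_{k}=wG_{k}$, by Lemma \ref{alg} (c) and (\ref{const}). Lemma \ref{key}, applied to the functions $k(F-G_{k})$, now gives
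\[
\sup_{k}\,k\,\Vert(TF)(s)-w(s)G_{k}(s)\Vert<\infty\quad\text{a.e.}
\]
Thus $(TF)(s)=\lim_{k}w(s)G_{k}(s)=w(s)F(s)$ a.e., as claimed.

For $f\in\fA$ and $y\in W$, the claim and Lemma \ref{alg} (b) show that
\[
\delta(f)\bar{y}=T(f\bar{y})-fT\bar{y}=(wf-fw)\bar{y}.
\]
As $W$ is countable and dense, $\delta(f)=wf-fw$ a.e.\ on $A$.
\end{proof}

Theorem 5.17 and Corollary 5.18 of \cite{BdPS} are the following special cases.

\begin{corollary}
\label{cor}Let $X$ be a separable Banach space, let $\fA\subseteq\Lwo$ be $\fU$-admissible, and let $\delta:\fA\rightarrow\fA$ be a derivation.

\begin{enumerate}
\item[(a).] If $\delta$ is $L_{\infty}(\nu)$-linear, then $\delta(f)=wf-fw$, $f\in\fA$, for some $w\in\Lwo$.

\item[(b).] If $X$ is infinite dimensional, the same conclusion holds for every $\delta$. In particular, all derivations in $\Lwo$ are then inner.
\end{enumerate}
\end{corollary}

The formula $\delta(f)=wf-fw$ shows at once that $\delta$ is $L_{\infty}(\nu)$-linear and that $\Vert\delta(f)(s)\Vert\leq2\Vert w(s)\Vert\,\Vert f(s)\Vert$ a.e. In particular, $\delta$ is continuous for convergence in measure on sets of finite measure.

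\section{Applications to algebras of measurable operators\label{SectApp}}

Let $H$ be a separable infinite dimensional Hilbert space, and let $\cM=L_{\infty}^{wo}(\nu;B(H))$, which is the von Neumann algebra $L_{\infty}(\nu)\overline{\otimes}B(H)$. For algebras containing $\cM$, the function $w$ can be moved into the algebra by means of a single commutator. This idea is taken from \cite{BdPS}, Lemma 6.16, which treats arbitrary von Neumann algebras by comparison of projections. For our $\cM$, a measurable version of a familiar construction from the theory of the essential numerical range (cf.\ \cite{FSW}) is enough.

\begin{lemma}
\label{iso}For every $w\in L_{0}^{wo}(\nu;B(H))$ there exist $\lambda\in L_{0}(\nu)$ and $u\in\cM$ such that $u^{\ast}u=\mathbf{1}$ and $\Vert u^{\ast}(w-\lambda\mathbf{1})u\Vert_{\infty}\leq2$.
\end{lemma}

\begin{proof}
Fix an orthonormal basis $\{e_{n}\}_{n=1}^{\infty}$ and put $w_{m,n}(s)=\langle w(s)e_{n},e_{m}\rangle$. For each $s$ the sequence $w_{n,n}(s)$ is bounded, so some point of $\mathbb{Z}+i\mathbb{Z}$ lies within distance $1$ of infinitely many of its terms. Let $\lambda(s)$ be the first such point in a fixed enumeration. For fixed $m$, both $w_{m,n}(s)$ and $w_{n,m}(s)$ tend to $0$ as $n\rightarrow\infty$. Starting with $n_{0}(s)=0$, we may therefore define $n_{k}(s)$ as the least $n>n_{k-1}(s)$ such that
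\[
|w_{n,n}(s)-\lambda(s)|\leq1,\qquad
|w_{n_{j}(s),n}(s)|+|w_{n,n_{j}(s)}(s)|\leq2^{-k}\quad(1\leq j<k).
\]
The functions $\lambda$ and $n_{k}$ are measurable, so the isometries given by $u(s)e_{k}=e_{n_{k}(s)}$ define an element $u\in\cM$. The diagonal entries of $u(s)^{\ast}(w(s)-\lambda(s)\mathbf{1})u(s)$ have modulus at most $1$, and the moduli of the other entries add up to at most $\sum_{k\geq1}(k-1)2^{-k}=1$.
\end{proof}

\begin{corollary}
\label{inner}If $\fA$ is a subalgebra of $L_{0}^{wo}(\nu;B(H))$ containing $\cM$, then every derivation $\delta:\fA\rightarrow\fA$ is inner.
\end{corollary}

\begin{proof}
Condition (ii) holds because $\cM\subseteq\fA$. Take $w$ from Theorem \ref{main}, and $\lambda$ and $u$ from Lemma \ref{iso}. Since $u^{\ast}\delta(u)=u^{\ast}wu-w$, we have
\[
w-\lambda\mathbf{1}=u^{\ast}(w-\lambda\mathbf{1})u-u^{\ast}\delta(u)\in\fA,
\]
and $w-\lambda\mathbf{1}$ implements $\delta$.
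\end{proof}

The algebra $L_{0}^{wo}(\nu;B(H))$ is $\ast$-isomorphic, by a map fixing $\cM$, to the algebra $LS(\cM)$ of locally measurable operators (\cite{BdPS}, Proposition 6.3). With this identification, Corollary \ref{inner} recovers the innerness of all derivations in $LS(\cM)$ and in its subalgebras $S(\cM)$ and $S(\tau)$ of measurable and $\tau$-measurable operators, where $\tau=\nu\otimes\mathrm{tr}$. This was proved in \cite{AAK2} and in \cite{BdPS}, Corollary 6.19.

\end{document}
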